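\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathbf 1}
\newcommand{\D}{\mathscr D}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A short proof of contractivity for L\'evy-driven Langevin dynamics]{A short proof of exponential contractivity for L\'evy-driven Langevin dynamics of McKean-Vlasov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Zhang on exponential contraction in the $L^1$-Wasserstein distance for Langevin dynamics of McKean-Vlasov type driven by a pure jump L\'evy process. Two solutions share all of their noise except the jump sizes of one compound Poisson component. These are coupled by Kantorovich duality and a telescoping sum. The difference of the solutions then satisfies an ordinary differential equation between the rings of a Poisson clock, and the theorem follows by adding two elementary inequalities. The argument needs weaker assumptions on the noise and on the friction, gives explicit constants, and also yields propagation of chaos uniformly in time.
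\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the Langevin equation of McKean-Vlasov type on $\R^{2d}$,
\begin{equation}\label{MV}
\begin{cases}
dX_t=Y_t\,dt,\\
dY_t=\Big(b(X_t)+\displaystyle\int_{\R^d}\tilde b(X_t,z)\,\mu^X_t(dz)-\ga Y_t\Big)dt+dL_t,\qquad \mu_t^X={\rm Law}(X_t).
\end{cases}
\end{equation}
Here $\ga>0$ is the friction, $b$ is the external force and $\tilde b$ is the interaction. The noise $(L_t)_{t\ge0}$ is a pure jump L\'evy process in $\R^d$, and its L\'evy measure $\nu$ is always assumed to integrate $|z|\wedge|z|^2$. We also treat the associated system of $N$ particles, driven by independent copies $L^1,\dots,L^N$ of $L$:
\begin{equation}\label{PS}
\begin{cases}
d\bar X^i_t=\bar Y^i_t\,dt,\\
d\bar Y^i_t=\Big(b(\bar X^i_t)+\displaystyle\frac1N\sum_{j=1}^N\tilde b(\bar X^i_t,\bar X^j_t)-\ga\bar Y^i_t\Big)dt+dL^i_t,\qquad 1\le i\le N.
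\end{cases}
\end{equation}
Liu, Wang and Zhang \cite[Theorem 1.1]{LWZ} proved that \eqref{MV} is exponentially contractive in the $L^1$-Wasserstein distance if $b$ is dissipative at large distances, the friction is strong, the interaction is weak and the noise has enough small jumps. Our purpose is to give a simpler proof of their theorem.

\subsection{Main results}
Put $J(s):=\inf_{|x|\le s}\big(\nu\wedge(\delta_x*\nu)\big)(\R^d)$. The following hypotheses are those of \cite{LWZ}.

\smallskip
\noindent\textbf{Assumption (A0)} {\it For some $\ka_0>0$, there is a non-decreasing function $\sigma:(0,\ka_0]\to(0,\infty)$ with $\int_0^{\ka_0}\sigma(s)^{-1}ds<\infty$ and $\sigma(s)\le sJ(\ga s)/2$ for $0<s\le\ka_0$.}

\smallskip
\noindent\textbf{Assumption (A1)} {\it The force $b:\R^d\to\R^d$ is $L_b$-Lipschitz and, for some $\theta,R_0>0$,
$$\langle b(x)-b(x'),x-x'\rangle\le-\theta|x-x'|^2\quad\text{whenever }|x-x'|>R_0.$$}

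\noindent\textbf{Assumption (A2)} {\it The force $\tilde b:\R^{2d}\to\R^d$ satisfies $|\tilde b(x,z)-\tilde b(x',z')|\le L_{\tilde b}(|x-x'|+|z-z'|)$.}

\smallskip
In \cite{LWZ} the function $\sigma$ is also required to be concave and $C^2$, and to obey a bound for $s>\ka_0$. We do not need this. In fact, we use only the following consequence of \textbf{(A0)}; see Lemma \ref{ac}.

\smallskip
\noindent\textbf{Assumption (B)} {\it There is a probability density $p$ on $\R^d$ such that $\nu(dz)\ge4\ga\,p(z)\,dz$.}

\smallskip
Such a density has a finite first moment. Since translations are continuous in $L^1(\R^d)$, we can fix $\eta>0$ with
\begin{equation}\label{eta}
\int_{\R^d}|p(z-a)-p(z)|\,dz\le\frac14,\qquad |a|\le\eta .
\end{equation}

For a metric $\rho$, let $\W_\rho(\mu,\bar\mu)$ be the infimum of $\E\rho(Z,\bar Z)$ over all pairs with $Z\sim\mu$ and $\bar Z\sim\bar\mu$. We write $\W_1$ when $\rho$ is the Euclidean distance, and $\mathscr P_1$ for the set of probability measures with finite first moment.

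\begin{theorem}\label{main}
Assume {\rm\textbf{(A0)}}, or only {\rm\textbf{(B)}}. Assume also {\rm\textbf{(A1)}}, {\rm\textbf{(A2)}} and
\begin{equation}\label{fr}
L_b^2\ga^{-2}<\theta .
\end{equation}
There are $C_{\tilde b},\la,C_1>0$, depending only on $\ga,L_b,\theta,R_0$ and $\eta$, with the following property. If $L_{\tilde b}\le C_{\tilde b}$, then the laws $\mu_t,\bar\mu_t$ of the solutions to \eqref{MV} started from any $\mu,\bar\mu\in\mathscr P_1(\R^{2d})$ satisfy
\begin{equation}\label{W1}
\W_1(\mu_t,\bar\mu_t)\le C_1e^{-\la t}\,\W_1(\mu,\bar\mu),\qquad t\ge0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{LWZ}, where \textbf{(A0)} and $L_b^2\ga^{-2}<3\theta/4$ are assumed.

\begin{remark}\label{rem}
(i) With
\begin{equation}\label{par}
\tau:=\frac{\theta}{\ga^2}-\frac{L_b^2}{\ga^4},\qquad \ka:=\frac\eta{20},\qquad R:=\frac{36}{\tau}(3\ga R_0+5\eta),\qquad A:=\frac2\ka\log\frac{4R}{\tau\ka},
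\end{equation}
the proof gives
\begin{equation}\label{const}
\la=\frac{\ga\tau}{8AR}\,e^{-AR},\qquad C_{\tilde b}=\frac{\ga\la}2,\qquad C_1=\frac{(1+2\ga)(1+\ga^{-1})}{6}\,AR\,e^{AR}.
\end{equation}
It also gives $\W_\rho(\mu_t,\bar\mu_t)\le e^{-\la t}\W_\rho(\mu,\bar\mu)$ for the metric $\rho$ in \eqref{rho}, which is equivalent to the Euclidean one. The noise enters these formulas through $\eta$, while it enters those of \cite[Remark 1.2]{LWZ} through $\sigma$. We do not claim an inequality between the two sets of constants.

(ii) As in \cite{LWZ}, the dimension does not appear in the constants. For example, let $\nu=\int_0^\infty \mathcal N(0,sI_d)\,m(ds)$ with $m([s_0,\infty))\ge4\ga$ for some $s_0>0$. This covers the rotationally invariant stable processes of index in $(1,2)$. Take for $p$ the normalized mixture over $s\ge s_0$. By Pinsker's inequality, \eqref{eta} holds with $\eta=\sqrt{s_0}/4$ for every $d$.

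(iii) The right side of \eqref{fr} cannot be replaced by $c\,\theta$ for any $c>1$. On $\R^2=\mathbb C$, take $\tilde b=0$ and $b(x)=-(\theta-i\ga\sqrt\theta)x$. Then $L_b^2\ga^{-2}=(1+\theta\ga^{-2})\theta$, which is less than $c\,\theta$ for large $\ga$. The difference of the mean positions of two solutions satisfies $u''=b(u)-\ga u'$. This equation has the solution $u(t)=e^{i\sqrt\theta t}$, so \eqref{W1} fails.
\end{remark}

The same estimate gives the counterpart of \cite[Theorem 1.3]{LWZ}. Equip $(\R^{2d})^N$ with the metric $l^1_N(z,\bar z):=N^{-1}\sum_{i=1}^N|z^i-\bar z^i|$.

\smallskip
\noindent\textbf{Assumption (A3)} {\it $\int_{\R^d}|z|^2\,\nu(dz)<\infty$.}

\begin{theorem}\label{chaos}
Assume the hypotheses of Theorem $\ref{main}$, {\rm\textbf{(A3)}} and $L_{\tilde b}\le C_{\tilde b}$, with the constants \eqref{const}. Let $\mu,\bar\mu$ have finite second moments, and let $\bar\mu^N_t$ be the law of \eqref{PS} started from $\bar\mu^{\otimes N}$. Then, for some $C_2$ independent of $t\ge0$ and $N\ge1$,
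$$\W_{l^1_N}(\mu_t^{\otimes N},\bar\mu^N_t)\le C_1e^{-\la t}\,\W_{l^1_N}(\mu^{\otimes N},\bar\mu^{\otimes N})+C_2N^{-1/2}.$$
\end{theorem}

\subsection{Overview of earlier results and of the approach}
For Brownian noise, Eberle, Guillin and Zimmer \cite{EGZ} coupled two Langevin diffusions so as to reduce the difference $q$ of the variables $\ga X+Y$. Schuh \cite{Sch} obtained global contractivity by gluing their distance to a quadratic norm that contracts at large distances. For jump noise, Luo and Wang \cite{LW} introduced the refined basic coupling, and Bao and Wang \cite{BW} applied it to Hamiltonian systems.

The proof in \cite{LWZ} combines these ideas. It switches between the refined basic coupling and the synchronous one. The coupled process solves an SDE with discontinuous coefficients and unbounded coupling rates, whose generator has to be identified. The distance is glued from two norms along the switching surface and then composed with a concave function built from $\sigma$.

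The refined basic coupling sends a small $q$ to $0$ or to $2q$ at equal rates. For a concave distance the gain is only a second difference, which is why the rate has to blow up as $q\to0$. Our main observation, Lemma \ref{key}, is that a single jump with an arbitrary density can halve the mean of $1-e^{-A|q|}$ for all small $q$, provided that $A$ is large. A Poisson clock of constant rate is therefore enough. Its effect on the quadratic norm is bounded, so it never has to be switched off, and the two distances can be added instead of glued. In particular, \eqref{W1} holds for compound Poisson noises satisfying \textbf{(B)}; compare the discussion of small jump activity in \cite[Section 1.1]{LW}.

Several ingredients are borrowed. The variable $q$ and the norm $r$ below come from \cite{EGZ}, the norm $n$ is a simplified form of those in \cite{Sch,LWZ}, and the truncation of $q$ is from \cite{LW}. That overlap of $\nu$ with its translates forces an absolutely continuous component is shown in the appendix of \cite{LW}; we prove the version we need. Schilling and Wang \cite{SW} coupled L\'evy processes through the jump sizes of a compound Poisson part. Optimal transport between jump laws is used in \cite{KMM,Maj,Vil}. Functions of the form $1-e^{-Ar}+\ep r$ appear in \cite{Wang}, and adding a small multiple of a Lyapunov function to a bounded distance is familiar from Harris-type theorems \cite{EGZ2}. The passage to Theorem \ref{chaos} follows \cite{Szn,DEGZ}. No result of these papers is used in the proofs. Besides basic facts on L\'evy processes and Lipschitz equations, we use two textbook facts on optimal transport, which are stated in the Appendix.

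Section \ref{s2} constructs the coupling. Theorems \ref{main} and \ref{chaos} are proved in Sections \ref{s3} and \ref{s4}.

\section{Strong solutions and the coupling process}\label{s2}

\subsection{Strong solutions}
By \textbf{(A2)}, for $m,m'\in\mathscr P_1(\R^d)$,
\begin{equation}\label{lip}
\Big|\int\tilde b(x,z)\,m(dz)-\int\tilde b(x',z)\,m'(dz)\Big|\le L_{\tilde b}\big(|x-x'|+\W_1(m,m')\big).
\end{equation}
Since $\E\sup_{s\le t}|L_s|<\infty$, the usual Picard iteration gives a unique integrable strong solution to \eqref{MV} for every integrable initial value.

We shall couple systems of the form
\begin{equation}\label{sys}
dX^i_t=Y^i_t\,dt,\qquad dY^i_t=\big(b(X^i_t)+g^i(t,X_t)-\ga Y^i_t\big)dt+dL^i_t,\qquad1\le i\le N,
\end{equation}
where $X_t=(X^1_t,\dots,X^N_t)$ and each $g^i(t,x)$ is continuous, and Lipschitz in $x$ uniformly in $t$. In the variables $(X^i,Y^i-L^i)$ this is a Lipschitz ODE. It is therefore uniquely solvable path by path, and the initial law determines the law of the solution. By Gr\"onwall's inequality, first moments that are finite at time $0$ remain locally bounded. Under \textbf{(A3)} the same holds for second moments. The system \eqref{PS} has the form \eqref{sys}, and so does \eqref{MV} once $(\mu^X_t)_{t\ge0}$ is regarded as given.

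\subsection{Coupling of one jump}

\begin{lemma}\label{ac}
Assumption {\rm\textbf{(A0)}} implies Assumption {\rm\textbf{(B)}}.
\end{lemma}

\begin{proof}
As $s\to0$, we have $2/J(\ga s)\le s/\sigma(s)\le\int_0^s\sigma(u)^{-1}du\to0$. Hence $J(s_1)>4\ga$ for some $s_1>0$. Let $f$ be the density of the absolutely continuous part of $\nu$, and let $S$ be a Lebesgue null Borel set carrying the singular part. By Tonelli's theorem,
$$\int(\delta_x*\nu)(S)\,dx=\int{\rm Leb}(S-z)\,\nu(dz)=0.$$
So $(\delta_x*\nu)(S)=0$ for some $|x|\le s_1$, and
$$4\ga<J(s_1)\le(\delta_x*\nu)(S)+\nu(S^c)=\int f(z)\,dz.$$
For small $a>0$, the integral of $f\I_{\{|z|>a\}}$ is finite and at least $4\ga$. Normalize this function to get $p$.
\end{proof}

From now on we assume \textbf{(B)}, \textbf{(A1)}, \textbf{(A2)} and \eqref{fr}, and use the constants \eqref{par} and \eqref{const}. Put $\ell:=L_b\ga^{-2}$ and $\vartheta:=\theta\ga^{-2}$. Assumption \textbf{(A1)} forces $\vartheta\le\ell$, so $0<\tau=\vartheta-\ell^2\le\ell(1-\ell)$. Hence
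\begin{equation}\label{tau}
\vartheta\le\ell<1,\qquad 0<\tau\le1-\ell.
\end{equation}
In particular $R\ge3600\ka$. Applying the inequality $K^2\ge1+2K\log K$, valid for $K\ge1$, to $K=4R/(\tau\ka)$, we obtain the only properties of $A$ that we need:
\begin{equation}\label{A}
A\ka\ge1,\qquad e^{A\ka}\ge1+4AR/\tau .
\end{equation}
Set
$$\psi(s):=1-e^{-As},\qquad s\ge0.$$

\begin{lemma}\label{key}
There is a Borel family $(\pi_h)_{|h|\le\ka}$ of couplings of $p(z)\,dz$ with itself such that, for $(\xi,\bar\xi)\sim\pi_h$,
\begin{equation}\label{jump}
\E\,\psi(|h+\xi-\bar\xi|)\le\tfrac12\psi(|h|),\qquad \E|\xi-\bar\xi|\le\tfrac35\eta\,\psi(|h|).
\end{equation}
\end{lemma}

\begin{proof}
Let $s:=|h|\le\ka$. Since $\psi$ is concave and $\psi(\ka)\ge1/2$, we have $\psi(s)\ge s/(2\ka)$, that is,
\begin{equation}\label{small}
s/\eta\le\psi(s)/10.
\end{equation}
Put $c(t):=\psi(t)+t/\eta$. Then $c(|y-y'|)$ is a metric on $\R^d$ equivalent to the Euclidean one. By Theorem \ref{OT}(ii) we can choose, measurably in $h$, a coupling $\pi_h$ that minimizes $\E\,c(|h+\xi-\bar\xi|)$. We claim that
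\begin{equation}\label{claim}
\E\,c(|h+\xi-\bar\xi|)\le\tfrac12\psi(s).
\end{equation}

This is clear for $h=0$, so let $s>0$. By Theorem \ref{OT}(i), it suffices to bound $\int D(z)p(z)\,dz$, where $D(z):=u(z+h)-u(z)$ and $|u(y)-u(y')|\le c(|y-y'|)$. Let $m:=\lceil\eta/s\rceil$. For $0\le k<m$ we have $|kh|\le\eta$. As $|D|\le c(s)$, \eqref{eta} gives
$$\int D(z)p(z)\,dz\le\int D(z+kh)p(z)\,dz+\frac{c(s)}4 .$$
Average over $k$. The sum telescopes:
$$\frac1m\sum_{k=0}^{m-1}D(z+kh)=\frac{u(z+mh)-u(z)}m\le\frac{c(ms)}m\le\frac1m+\frac s\eta\le\frac{2s}\eta .$$
By \eqref{small}, it follows that
$$\int D(z)p(z)\,dz\le\frac{\psi(s)}4+\frac{9s}{4\eta}\le\frac{19}{40}\,\psi(s),$$
which proves \eqref{claim}.

The first bound in \eqref{jump} is now immediate. For the second, \eqref{small} and \eqref{claim} give $\E|\xi-\bar\xi|\le s+\E|h+\xi-\bar\xi|\le(\frac1{10}+\frac12)\eta\,\psi(s)$.
\end{proof}

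\subsection{The coupling process}\label{cp}
Consider two systems $(X,Y)$ and $(\bar X,\bar Y)$ of the form \eqref{sys}, with forces $g$ and $\bar g$. Their initial values are integrable and may have any joint law. Write
\begin{equation}\label{vwq}
v^i:=\ga(X^i-\bar X^i),\qquad w^i:=Y^i-\bar Y^i,\qquad q^i:=v^i+w^i,\qquad h^i:=\frac{\ka\,q^i}{\ka\vee|q^i|}.
\end{equation}

By \textbf{(B)}, $L$ is equal in law to the sum of a L\'evy process $L^\circ$ and an independent compound Poisson process with rate $4\ga$ and jump density $p$. Take $N$ copies $L^{\circ,i}$ of $L^\circ$ and $N$ Poisson clocks of rate $4\ga$, independent of each other and of the initial values. Drive both $Y^i$ and $\bar Y^i$ by $L^{\circ,i}$. When the $i$-th clock rings, at time $T$ say, use a new independent uniform variable to draw $(\xi,\bar\xi)$ from $\pi_{h^i_{T-}}$. Add $\xi$ to $Y^i$ and $\bar\xi$ to $\bar Y^i$. Almost surely the rings are distinct and do not accumulate, so this defines the process for all times.

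Given the initial values, all the $L^{\circ,j}$, all the clocks and the earlier draws, each $\xi$ has density $p$. Hence the successive $\xi$'s are i.i.d.\ and independent of the initial values, the $L^{\circ,j}$ and the clocks. The same is true of the $\bar\xi$'s. Each system is thus driven by $N$ independent copies of $L$, independent of its initial value, and has the correct law.

Now fix $i$ and drop it from the notation. Put
$$\beta_t:=b(X^i_t)-b(\bar X^i_t),\qquad F_t:=g^i(t,X_t)-\bar g^i(t,\bar X_t).$$
The common noise cancels, so between the rings of the $i$-th clock
\begin{equation}\label{ode}
\dot v=\ga(q-v),\qquad \dot q=\beta+F,\qquad \dot w=\beta+F-\ga w .
\end{equation}
At a ring, $v$ does not move, while $q$ and $w$ both jump by $\xi-\bar\xi$.

For a Lipschitz function $\Phi$, write $\Phi_t:=\Phi(v_t,q_t)$. This process is absolutely continuous between rings. For almost every $t$, set
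$$\D\Phi_t:=\dot\Phi_t+4\ga\int\big(\Phi(v_t,q_t+z-\bar z)-\Phi(v_t,q_t)\big)\,\pi_{h_t}(dz,d\bar z).$$
The rings, marked by their uniform variables, form a Poisson random measure. Its compensation formula gives
\begin{equation}\label{dyn}
e^{\la t}\,\E\Phi_t=\E\Phi_0+\int_0^te^{\la s}\,\E\big(\la\Phi_s+\D\Phi_s\big)\,ds .
\end{equation}
All terms are integrable, because $p$ has a finite first moment and the first moments of both systems are locally bounded.

\section{Proof of Theorem \ref{main}}\label{s3}

Define
\begin{equation}\label{rho}
r:=|v|+|q|,\qquad n:=\big(|q|^2+|w|^2\big)^{1/2},\qquad \rho:=\psi(r)+\ep n,\qquad\text{where }\ep:=\frac{36}R\,e^{-AR}.
\end{equation}
Through \eqref{vwq}, $r$ and $n$ are norms of the difference $z-\bar z$ of two points of $\R^{2d}$, so $\rho$ is a metric. From $q=v+w$ we get
\begin{equation}\label{norms}
|v|\le\sqrt2\,n,\qquad \frac r3\le n\le2r,\qquad \frac{|z-\bar z|}{1+\ga^{-1}}\le r\le(1+2\ga)|z-\bar z|.
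\end{equation}
Since $AR\ge3600$, we have $\ep\le A/2$. Together with $\psi(r)\le Ar$, this gives
\begin{equation}\label{equiv}
\ep r/3\le\rho\le2Ar .
\end{equation}

We estimate the two terms of $\rho$ separately along the coupling of Subsection \ref{cp}. All inequalities hold for almost every time. Zeros of $|v|$, $|q|$ or $n$ cause no difficulty, because a non-negative function has derivative $0$ at any zero where it is differentiable. The first estimate gives a gain for $r\le R$, at the price of a much smaller loss.

\begin{proposition}\label{near}
$\D\psi(r)\le\ga Ar\big(2e^{-2AR}-\tau e^{-AR}\I_{\{r\le R\}}\big)+A|F|$.
\end{proposition}

\begin{proof}
By \textbf{(A1)}, $|\beta|\le\ga\ell|v|$. So \eqref{ode} and \eqref{tau} yield
$$\dot r\le\ga|q|-\ga(1-\ell)|v|+|F|\le\ga(2|q|-\tau r)+|F|.$$
Since $|q-h|=|q|-|h|$, a jump changes $r$ to a value $r'\le r-|h|+|h+\xi-\bar\xi|$. The first bound in \eqref{jump} says that $\E e^{-A|h+\xi-\bar\xi|}\ge\frac12(1+e^{-A|h|})$. Thus the $\pi_h$-mean of $e^{-Ar'}$ is at least $\frac12e^{-Ar}(e^{A|h|}+1)$, and
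\begin{equation}\label{Dpsi}
\D\psi(r)\le\ga e^{-Ar}\Big(2A|q|-2\big(e^{A|h|}-1\big)-\tau Ar\Big)+A|F|.
\end{equation}
If $r\le2R$, then $e^{A|h|}-1\ge A|q|$. Indeed, either $h=q$, or $|h|=\ka$ and \eqref{A} applies. The first term on the right of \eqref{Dpsi} is then at most $-\ga\tau Are^{-Ar}$. If $r>2R$, it is at most $2\ga Are^{-2AR}$.
\end{proof}

The second estimate gives a gain for $r>R$.

\begin{proposition}\label{far}
$\D n\le\dfrac{\ga\tau}{36}\,r\big(AR\,\I_{\{r\le R\}}-1\big)+\sqrt2\,|F|$.
\end{proposition}

\begin{proof}
By \textbf{(A1)} and \eqref{tau}, $\langle v,\beta\rangle\le-\ga\vartheta|v|^2+2\ga|v|^2\I_{\{|v|\le\ga R_0\}}$. The quadratic form $\vartheta s^2-2\ell st+t^2$ has determinant $\tau>0$ and trace in $(0,2]$. Hence
$$\vartheta|v|^2-2\ell|v||w|+|w|^2\ge\frac\tau2\big(|v|^2+|w|^2\big)\ge\frac\tau6n^2 .$$
As $q+w=v+2w$ and $|\beta|\le\ga\ell|v|$, it follows that
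\begin{equation}\label{quad}
\langle q+w,\beta+F\rangle-\ga|w|^2\le-\frac{\ga\tau}6n^2+2\ga|v|^2\I_{\{|v|\le\ga R_0\}}+\sqrt2\,n|F|.
\end{equation}
By \eqref{ode}, the left side is $n\dot n$. Dividing by $n$ and using \eqref{norms}, we get
$$\dot n\le-\frac{\ga\tau}{18}r+3\ga|v|\I_{\{|v|\le\ga R_0\}}+\sqrt2\,|F|.$$
The inequality $e^{As}\ge1+As$ is equivalent to $s\le(s+1/A)\psi(s)$. Since $3/A\le\eta$, the middle term is at most $\ga(3\ga R_0+\eta)\psi(r)$.

A jump increases $n$ by at most $\sqrt2\,|\xi-\bar\xi|$. By \eqref{jump} and $|h|\le r$, the mean increase is at most $\eta\,\psi(r)$. With the definition of $R$, we obtain
$$\D n\le-\frac{\ga\tau}{18}r+\ga(3\ga R_0+5\eta)\psi(r)+\sqrt2\,|F|=\frac{\ga\tau}{36}\big(R\psi(r)-2r\big)+\sqrt2\,|F|.$$
Finally, $R\psi(r)\le ARr$ for $r\le R$, and $R\psi(r)\le r$ for $r>R$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Add $\ep$ times the bound of Proposition \ref{far} to that of Proposition \ref{near}. By the choice of $\ep$, the indicator terms cancel. Since $e^{AR}\ge e^{A\ka}\ge4AR/\tau$, we get
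$$\D\rho\le\ga e^{-AR}\Big(2Ae^{-AR}-\frac\tau R\Big)r+2A|F|\le-\frac{\ga\tau}{2R}e^{-AR}\,r+2A|F|=2A\big(|F|-2\la r\big).$$
By \eqref{dyn} and $\rho\le2Ar$, for any forces $g,\bar g$ and any index $i$,
\begin{equation}\label{basic}
e^{\la t}\,\E\rho_t\le\E\rho_0+2A\int_0^te^{\la s}\,\E\big(|F_s|-\la r_s\big)\,ds .
\end{equation}

Now take $N=1$, $g(t,x)=\int\tilde b(x,z)\,\mu^X_t(dz)$ and $\bar g(t,x)=\int\tilde b(x,z)\,\bar\mu^X_t(dz)$, and start from any coupling of $\mu$ and $\bar\mu$. By uniqueness for \eqref{sys}, the two systems have laws $\mu_t$ and $\bar\mu_t$ at time $t$. If $L_{\tilde b}\le\ga\la/2$, then \eqref{lip} gives
$$\E|F_s|\le2L_{\tilde b}\,\E|X_s-\bar X_s|\le\la\,\E r_s .$$
So \eqref{basic} yields $\E\rho_t\le e^{-\la t}\E\rho_0$. Minimizing over the initial coupling, we find $\W_\rho(\mu_t,\bar\mu_t)\le e^{-\la t}\W_\rho(\mu,\bar\mu)$. By \eqref{norms} and \eqref{equiv}, this implies \eqref{W1} with $C_1=6A\ep^{-1}(1+2\ga)(1+\ga^{-1})$, which is the value in \eqref{const}.
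\end{proof}

\section{Proof of Theorem \ref{chaos}}\label{s4}

\begin{proof}[Proof of Theorem $\ref{chaos}$]
Use the coupling of Subsection \ref{cp} with
$$g^i(t,x)=\int\tilde b(x^i,z)\,\mu^X_t(dz),\qquad \bar g^i(t,x)=\frac1N\sum_{j=1}^N\tilde b(x^i,x^j),$$
started from any coupling of $\mu^{\otimes N}$ and $\bar\mu^{\otimes N}$. The two systems have laws $\mu_t^{\otimes N}$ and $\bar\mu^N_t$. By Lemma \ref{var} below,
$$V:=\sup_{t\ge0}\iint|z-z'|^2\,\mu^X_t(dz)\,\mu^X_t(dz')<\infty.$$

Fix $t$ and put $\zeta^{ij}:=g^i(t,X_t)-\tilde b(X^i_t,X^j_t)$. For $j\ne i$, this variable has mean zero given $(X^k_t)_{k\ne j}$. Hence $\zeta^{i1},\dots,\zeta^{iN}$ are orthogonal in $L^2$. By \textbf{(A2)}, we have $\E|\zeta^{ij}|^2\le L_{\tilde b}^2V$ for all $j$, and
$$|F^i_t|\le\Big|\frac1N\sum_{j=1}^N\zeta^{ij}\Big|+\frac{L_{\tilde b}}\ga\Big(r^i_t+\frac1N\sum_{j=1}^Nr^j_t\Big).$$
Since $L_{\tilde b}\le\ga\la/2$, it follows that $N^{-1}\sum_i\E(|F^i_t|-\la r^i_t)\le\frac12\ga\la\sqrt{V/N}$. Averaging \eqref{basic} over $i$, we obtain
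$$\frac1N\sum_{i=1}^N\E\rho^i_t\le\frac{e^{-\la t}}N\sum_{i=1}^N\E\rho^i_0+\ga A\sqrt{V/N}.$$
Now use \eqref{norms} and \eqref{equiv}, and minimize over the initial coupling. This proves the theorem with $C_2=3(1+\ga)A\ep^{-1}\sqrt V$.
\end{proof}

\begin{lemma}\label{var}
Under the hypotheses of Theorem $\ref{chaos}$, $V<\infty$.
\end{lemma}

\begin{proof}
Take two independent solutions to \eqref{MV} with initial law $\mu$, driven by $L$ and $L'$. Define $v,w,q,n,\beta$ and $F$ for this pair as before. Then \eqref{ode} holds with $d(L-L')$ added to the equations for $q$ and $w$. By \textbf{(A3)}, $L-L'$ is a square integrable martingale with $\E|L_t-L'_t|^2=2t\int|z|^2\,\nu(dz)$.

The two solutions have the same law, so \eqref{lip} gives $|F|\le L_{\tilde b}|v|/\ga\le\la n/\sqrt2$. Also $\la\le\ga\tau/8$. It\^o's formula for $n^2=|q|^2+|w|^2$ and the pointwise inequality \eqref{quad} therefore give
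$$\frac d{dt}\E n_t^2\le-\frac{\ga\tau}{12}\,\E n_t^2+4\ga^3R_0^2+4\int|z|^2\,\nu(dz)$$
for almost every $t$. Hence $\E n_t^2$ is bounded, and $V\le2\ga^{-2}\sup_t\E n_t^2<\infty$ by \eqref{norms}.
\end{proof}

\section{Appendix}

The following facts were used in Lemma \ref{key}. They are the Kantorovich--Rubinstein duality and the measurable selection of optimal plans; see \cite[Particular Case 5.16 and Corollary 5.22]{V}.

\begin{theorem}\label{OT}
Let $(E,\varrho)$ be a complete separable metric space.
\begin{itemize}
\item[{\rm(i)}] If $m$ and $m'$ are probability measures on $E$ with finite first moments, then $\W_\varrho(m,m')$ is the supremum of $\int u\,dm-\int u\,dm'$ over all $1$-Lipschitz functions $u$ on $(E,\varrho)$.
\item[{\rm(ii)}] If the probability measures $m_h$ and $m'_h$ depend measurably on a parameter $h$, then a coupling that attains $\W_\varrho(m_h,m'_h)$ can be chosen measurably in $h$.
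\end{itemize}
\end{theorem}

\end{document}
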